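\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}_S}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Slow Manifolds without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

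\begin{abstract}
Hummel and Kuehn constructed slow manifolds for infinite-dimensional fast-slow systems whose slow operator has large spectral gaps. We prove their theorem under a weaker hypothesis, and we verify this hypothesis for nonlinear reaction-diffusion systems on $\R^n$, where the spectrum has no gaps. The slow manifolds are exactly invariant Lipschitz graphs over band-limited functions. They attract at a rate of order $1/\epsilon$, with asymptotic phase, and are $\mathcal O(\epsilon)$-close to the critical manifold. For $n\geq3$ we only need a contracting fast equation and distinct slow diffusivities. For $n\leq2$ we also assume that the rest state is stable, and we show that the theorem is false without this assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with invariant manifolds of fast-slow systems
\begin{equation}\label{eq:general}
\epsilon\partial_tu=Au+f(u,v),\qquad \partial_tv=Bv+g(u,v),
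\end{equation}
where $\epsilon>0$ is small and $A,B$ generate semigroups on Banach spaces $X,Y$. In finite dimensions, Fenichel's theorem \cite{Fe} says that a compact normally hyperbolic part of the critical manifold $S_0=\{Au+f(u,v)=0\}$ persists as a locally invariant slow manifold at distance $\mathcal O(\epsilon)$.

If $B$ is a diffusion operator, then the high modes of $v$ decay faster than $u$. Hummel and Kuehn \cite{HK} dealt with this by a splitting $Y=Y_F^\zeta\oplus Y_S^\zeta$ at a decay rate of order $1/\zeta$, and obtained slow manifolds $S_{\epsilon,\zeta}$ as graphs over $Y_S^\zeta$. Their proof needs a large gap between the decay rates on the two subspaces. In \cite[Section 5.1]{HK} they name the Laplacian on $\R^n$ as the main example for which the construction is unavailable, and in that case they only approximate individual trajectories.

The subsequent work on Galerkin approximations, fast reactions, cross diffusion and thin domains \cite{EHK,KS1,DKSTT,KS2} relies on the same kind of splitting. Kuehn and Sulzbach \cite{KS3} recently treated bounded domains without gaps by adding an artificial damping of the high modes. Their manifolds are invariant for the modified equation. On $\R^n$, slow manifolds were computed in \cite{KLS} for a linear system with constant coefficients. For single parabolic equations on $\R^n$, Wayne \cite{Wa} constructed finite-dimensional invariant manifolds of small solutions by passing to self-similar variables. Counterexamples for inertial manifolds \cite{EKZ} show that a gap condition cannot simply be omitted from an abstract theorem. We are not aware of an earlier construction of slow manifolds for nonlinear systems in which the splitting cuts through continuous spectrum.

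Our results are as follows.
\begin{itemize}
\item The gap condition can be replaced by a weak dichotomy, which requires strong convergence instead of exponential separation (Theorem~\ref{thm:abstract}). This contains the existence, differentiability and attraction statements of \cite{HK}, and it adds an asymptotic phase (Proposition~\ref{prop:HK}).
\item Fast-slow reaction-diffusion systems in $H^s(\R^n)$ have slow manifolds $S_{\epsilon,\zeta}$ in every dimension, for all small $\zeta$ and all $\epsilon\leq c_0\zeta$. Their distance to $S_0$ is $\mathcal O(\epsilon)$, and their distance to the part of $S_0$ over $Y_S^\zeta$ is $\mathcal O(\epsilon+\zeta)$. The corresponding bound in \cite{HK} on the circle is $\mathcal O(\epsilon+\zeta^{1/2})$. The slow variable and its nonlinearity need not be small. This is our main result, Theorem~\ref{thm:main}.
\item For $n\leq2$ the main theorem assumes that the rest state is stable. This assumption cannot be removed in either of these dimensions (Proposition~\ref{prop:counter}).
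\end{itemize}
One conclusion is weaker than in the presence of a gap: on $\R^n$ we obtain a strongly continuous G\^ateaux derivative of the graph, and we do not claim Fr\'echet differentiability.

The reason why no gap is needed is the following. A function whose Fourier transform is concentrated near a large sphere is spread out in space, so it interacts only weakly with a localized solution. This is related to the spatial averaging of Mallet-Paret and Sell \cite{MPS} and to Kato's smooth perturbations \cite{Ka}. We work with exponentially weighted $L^2$-norms in time, as in \cite{Mi}. For $n\geq2$ we prove a space-time version of the uniform Sobolev inequality of \cite{KRS}, using the interpolation argument of Keel and Tao \cite{KT}; see \cite{KoT} for related parabolic Carleman estimates. For $n=1$ the Green function is essentially the Cauchy kernel in the $(t,x)$-plane. There we show that each solution concentrates near a bounded number of connected sets, and we apply David's theorem on regular curves \cite{Da}.

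Section~\ref{sec:prelim} contains the harmonic analysis. The abstract theorem is proved in Section~\ref{sec:abstract} and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:examples} gives two applications and the counterexample, and Section~\ref{sec:outlook} lists questions which we do not settle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local Norms}
Fix an integer $s>n/2$. We write $\|\phi\|^2=\sum_{|\alpha|\leq s}\|\partial^\alpha\phi\|_{L^2}^2$ for the norm of $H^s(\R^n)$; functions may be vector-valued. For $j\in\Z^n$ let $[\phi]_j$ be the same norm on the cube $j+(0,1)^n$, and let $\|\phi\|_{(q)}$ be the $\ell^q$-norm of $([\phi]_j)_j$. Thus $\|\phi\|_{(2)}=\|\phi\|$. We put
\[
p:=\frac{2(n+1)}{n-1}\in(2,\infty],\qquad \|\phi\|_F:=\|\phi\|_{(p')},\qquad\|\phi\|_E:=\|\phi\|_{(p)}.
\]
By H\"older's inequality on each cube, the corresponding spaces satisfy
\[
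F\hookrightarrow H^s\cap W^{s,p'},\qquad H^s+W^{s,p}\hookrightarrow E .
\]
Hence $L^2\to L^2$ and $L^{p'}\to L^p$ bounds for Fourier multipliers both imply $F\to E$ bounds. We abbreviate $L^2(\R;F)$ by $L^2F$, and similarly for other spaces.

\begin{lemma}\label{lem:mult}
If $a\in C_b^{n+4}(\R^n)$, then
\[
[a(D)\phi]_{j}\leq C\|a\|_{C_b^{n+4}}\sum_{j'}(1+|j-j'|)^{-n-4}[\phi]_{j'}.
\]
In particular, $a(D)$ is bounded for every norm $\|\cdot\|_{(q)}$.
\end{lemma}
\begin{proof}
Multiplication by $a$ is bounded on $H^{n+4}$. So $a(D)$ is bounded for the norm $\|(1+|x-j'|)^{n+4}\,\cdot\,\|_{L^2}$, uniformly in $j'$. Apply this to the restriction of $\partial^\alpha\phi$ to each cube, and sum.
\end{proof}

\subsection{An Estimate at the Stein--Tomas Exponent}
The Stein--Tomas theorem \cite[Chapter IX]{St} states that $\int_{|\xi|=r}|\hat\phi|^2\leq Cr^{\frac{n-1}{n+1}}\|\phi\|^2_{L^{p'}}$ for all $r>0$. For $n=1$ this is trivial. Using polar coordinates we obtain, also for matrix symbols,
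\begin{equation}\label{eq:ST}
\|a(|D|)\|_{L^{p'}\to L^p}\leq C\int_0^\infty|a(r)|\,r^{\frac{n-1}{n+1}}\dd r .
\end{equation}
Applied to $a^*a$ and $aa^*$, this also bounds the norms $L^{p'}\to L^2$ and $L^2\to L^p$.

Let $\gamma(t,\sigma):=\operatorname{sgn}(t)\,\e^{-\sigma t}\,\mathbf 1_{\{\sigma t>0\}}$. For $\sigma\neq0$ this is the bounded Green function of $\partial_t+\sigma$. Its Fourier transform in $t$ is $(\ii\tau+\sigma)^{-1}$, and its Fourier transform in $\sigma$ is $(t+\ii\ell)^{-1}$. Fix $\psi\in C_c^\infty((\frac12,2))$ with $\psi=1$ near $1$. For $k,c\geq1$ define
\[
G^{k,c}\Phi(t):=\int_\R\gamma\big(t-t',c(|D|-k)\big)\,\psi(|D|/k)\,\Phi(t')\dd t'.
\]

\begin{lemma}\label{lem:model}
If $n\geq2$, then $\|G^{k,c}\Phi\|_{L^2L^p}\leq Cc^{-1}k^{\frac{n-1}{n+1}}\|\Phi\|_{L^2L^{p'}}$.
\end{lemma}
\begin{proof}
By scaling we may take $k=c=1$. Let $U(\ell):=\e^{\ii\ell(|D|-1)}\psi(|D|)$. Stationary phase on the sphere and integration by parts in the radial variable give the standard bound
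\[
C(1+|\ell|)^{-\frac{n-1}2}\big(1+\big||x|-|\ell|\big|\big)^{-2}
\]
for its kernel. Let $I_0=[-1,1]$ and $I_\nu=\{2^{\nu-1}<|\ell|\leq2^\nu\}$ for $\nu\geq1$. If $|a|\leq1$, then $\int_{I_\nu}a(\ell)U(\ell)\dd\ell$ therefore has norm at most $C2^{-\nu(n-1)/2}$ from $L^1$ to $L^\infty$. By \eqref{eq:ST} and Plancherel's theorem in $\ell$, it has norm at most $C2^{\nu/2}$ from $L^{p'}$ to $L^2$ and from $L^2$ to $L^p$. The point $(\frac1p,\frac1p)$ is interior to the triangle with vertices $(0,0)$, $(\frac1p,\frac12)$, $(\frac12,\frac1p)$. Thus interpolation yields, for all $q,\tilde q$ near $p$,
\begin{equation}\label{eq:dyadic}
\Big\|\int_{I_\nu}a(\ell)U(\ell)\dd\ell\Big\|_{L^{q'}\to L^{\tilde q}}\leq C2^{\nu\beta(q,\tilde q)},\qquad
\beta(q,\tilde q):=\frac{n+1}2\Big(\frac1q+\frac1{\tilde q}-\frac2p\Big).
\end{equation}

Let $G_\nu$ be convolution in time with $\frac1{2\pi}\int_{I_\nu}(t+\ii\ell)^{-1}U(\ell)\dd\ell$. The function $\gamma(t,\cdot)$ has total variation $2$, so its partial Fourier integrals converge boundedly, uniformly in $t$. Hence $G^{1,1}=\sum_\nu G_\nu$ weakly on test functions. For $\nu\geq1$ and $\ell\in I_\nu$ we have
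\[
\Big|\frac1{t+\ii\ell}-\frac{\mathbf 1_{\{|t|>2^\nu\}}}t\Big|\leq\frac{C2^\nu}{t^2+4^\nu}.
\]
For $\nu=0$ the left-hand side is integrable over $\R\times I_0$, and the operators $U(\ell)$, $\ell\in I_0$, are uniformly bounded from $L^{q'}$ to $L^{\tilde q}$. The truncated Hilbert transforms are uniformly bounded on $L^2L^{\tilde q}$ for $1<\tilde q<\infty$ \cite{BCP}. So \eqref{eq:dyadic} and Young's inequality give
\[
\|G_\nu\|_{L^2L^{q'}\to L^2L^{\tilde q}}\leq C2^{\nu\beta(q,\tilde q)}.
\]

We sum as in \cite[Section 6]{KT}. The following fact is \cite[Lemma 6.1]{KT}: a bilinear map which is bounded from $\mathcal A_0\times\mathcal A_0$ to $\mathcal C_0$, and from $\mathcal A_0\times\mathcal A_1$ and $\mathcal A_1\times\mathcal A_0$ to $\mathcal C_1$, is bounded from $(\mathcal A_0,\mathcal A_1)_{1/3,2}\times(\mathcal A_0,\mathcal A_1)_{1/3,2}$ to $(\mathcal C_0,\mathcal C_1)_{2/3,1}$. For small $\eta>0$ take $\frac1{q_0}=\frac1p-\eta$, $\frac1{q_1}=\frac1p+2\eta$ and $\mathcal A_i=L^2L^{q_i'}$. Let $\mathcal C_i$ be $\ell^\infty$ with the weight $2^{-\nu\beta(q_0,q_i)}$. Since $\beta(q_0,q_0)=-2\beta(q_0,q_1)\neq0$, the two interpolation spaces are $L^2L^{p',2}\supset L^2L^{p'}$ and $\ell^1$; see \cite[Chapter 5]{BL}. Consequently
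\[
\sum_\nu\Big|\iint(G_\nu\Phi)\,\Psi\dd x\dd t\Big|\leq C\|\Phi\|_{L^2L^{p'}}\|\Psi\|_{L^2L^{p'}}.\qedhere
\]
\end{proof}

\subsection{Cauchy Integrals and Skeletons}
For $n=1$ we use the following result.

\begin{theorem}[David \cite{Da}; see also {\cite[Part III]{Da2}}]\label{thm:David}
Let $\Sigma\subset\C$ be a curve whose length in every disc of radius $r$ is at most $C_0r$. Let $\mathfrak m$ be a positive measure whose mass in every such disc is at most $C_0r$. Then for all $\delta>0$ and $\varphi\in L^2(\mathfrak m)$,
\[
\int_\Sigma\Big|\int_{|\omega-\omega'|>\delta}\frac{\varphi(\omega')}{\omega-\omega'}\dd\mathfrak m(\omega')\Big|^2\,|\mathrm d\omega|\leq C\|\varphi\|^2_{L^2(\mathfrak m)},
\]
where $C$ depends only on $C_0$.
\end{theorem}

Let $K_0\geq1$. Join two points of a finite set $\Gamma\subset\Z^2$ if their distance is at most $K_0$. We call $\Gamma$ a \emph{$K_0$-skeleton} if this graph has at most $K_0$ components and every row $\{\nu\}\times\Z$ contains at most $K_0$ points of $\Gamma$. The first coordinate represents time. A union of two $K_0$-skeletons is a $2K_0$-skeleton. We set
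\[
\langle w\rangle_t:=\begin{cases}\sum_{j\in\Z}\big(1+\dist((t,j),\Gamma)\big)^{-3}[w]_j&\text{if }n=1,\\ \|w\|_E&\text{if }n\geq2.\end{cases}
\]
For $n=1$ we have
\begin{equation}\label{eq:shift}
\langle w\rangle_t\leq C\sum_{e\in\Z^2}(1+|e|)^{-3}\sum_{j:\,(\lfloor t\rfloor,j)\in\Gamma+e}[w]_j,
\end{equation}
and the inner sum has at most $K_0$ terms. Moreover, the weights at $j$ and $j'$ differ by a factor of at most $(1+|j-j'|)^3$. With Lemma~\ref{lem:mult} we get, in all dimensions,
\begin{equation}\label{eq:bracket}
\langle w\rangle_t\leq C\|w\|_E,\qquad\langle a(D)w\rangle_t\leq C\|a\|_{C_b^{n+4}}\langle w\rangle_t .
\end{equation}

\begin{lemma}\label{lem:model1}
Let $n=1$ and let $\Gamma$ be a $K_0$-skeleton. Then
\[
\|\langle G^{k,c}\Phi(t)\rangle_t\|_{L^2(\R)}\leq C(K_0)\,c^{-1}\|\Phi\|_{L^2F}.
\]
\end{lemma}
\begin{proof}
The space-time symbol of $G^{k,c}$ differs from $\sum_\pm(\ii\tau+c(\pm\xi-k))^{-1}$ by $\mathcal O(1/(ck))$. The latter symbol has the kernel $\frac1{2\pi}\sum_\pm\e^{\pm\ii kx}(ct\mp\ii x)^{-1}$. The part of this kernel in $|ct\mp\ii x|\leq1$ has $L^1$-norm $\mathcal O(1/c)$. These two contributions have norm $\mathcal O(1/c)$ on $L^2H^s$.

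We treat each derivative of each component of $\Phi$ separately, and we fix a sign. Put $\omega=t\mp\ii x/c$ and
\[
w(t,x):=\iint_{|\omega-\omega'|>1/c}\frac{\e^{\mp\ii kx'}\Phi(t',x')}{\omega-\omega'}\dd x'\dd t'.
\]
By \eqref{eq:shift} it remains to prove, for every $K_0$-skeleton and every $x_0\in(0,1)$,
\begin{equation}\label{eq:skeleton}
\sum_{(\nu,j)\in\Gamma}\int_\nu^{\nu+1}|w(t,j+x_0)|^2\dd t\leq C\|\Phi\|^2_{L^2L^1}.
\end{equation}
Let $\mathfrak m$ be the image in the $\omega$-plane of $|\Phi(t,x)|\,\|\Phi(t)\|_{L^1}^{-1}\dd x\dd t$. A disc of radius $r$ has mass at most $2r$. The function $w$ is the truncated Cauchy integral of a density $\varphi$ with $\|\varphi\|_{L^2(\mathfrak m)}=\|\Phi\|_{L^2L^1}$.

For one component of $\Gamma$, take the segments between joined points and the segments $[\nu,\nu+1]\times\{j\}$. Shift them by $(0,x_0)$ and map them to the $\omega$-plane. They form a connected graph whose edges have length at most $K_0$. By the bound on the rows, a disc of radius $r$ meets at most $C(1+r)$ edges. It therefore contains length at most $C(1+r)\min\{2r,K_0\}\leq Cr$. A closed walk which traverses each edge twice is thus a curve as in Theorem~\ref{thm:David}. Summing over the components gives \eqref{eq:skeleton}.
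\end{proof}

\section{General Fast-Slow Systems without a Spectral Gap}\label{sec:abstract}

\subsection{A Weak Dichotomy}
In this section $(Z,\|\cdot\|)$ is any Banach space. Let $(T(t))_{t\geq0}$ be a continuous semiflow on $Z$ with $T(t)0=0$, such that $T(t)$ is globally Lipschitz, uniformly for bounded $t$. Its trajectories are called solutions. Let $P$ be a bounded projection, $Q=1-P$ and $\lambda\in\R$. We assume the following.
\begin{enumerate}
\item[(A1)] There are a $C_0$-group $(\e^{tB_S})_{t\in\R}$ on $PZ$ and a Lipschitz map $g_S\colon Z\to PZ$ such that all solutions satisfy $\partial_tPz=B_SPz+g_S(z)$ in the mild sense.
\item[(A2)] There are $K>0$ and seminorms $\varrho_t\leq K\|\cdot\|$, $t\in\R$, such that $\varrho_t(J)\to0$ as $|t|\to\infty$ for each $J\in Z$, with the following property. Let $t_1<t_2<t_3$ and let $z$ be a solution on $[t_1,t_3]$. Let $\tilde z$ be a solution on $[t_1,t_2)$ and on $[t_2,t_3]$. Put $w=\tilde z-z$ and
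\[
J_1=Qw(t_1),\qquad J_2=w(t_2)-w(t_2-),\qquad J_3=-Pw(t_3).
\]
Then
\begin{equation}\label{eq:dichotomy}
\e^{\lambda t}\|w(t)\|\leq\sum_{i=1}^3\e^{\lambda t_i}\varrho_{t-t_i}(J_i)\qquad(t_1\leq t\leq t_3).
\end{equation}
\end{enumerate}
A solution on $\R$ is called \emph{slow} if $\e^{\lambda t}\|z(t)\|\to0$ as $t\to-\infty$. Let $S$ be the set of values of slow solutions. Clearly $T(t)S=S$ for $t\geq0$.

\begin{theorem}\label{thm:abstract}
Under \textup{(A1)} and \textup{(A2)} the following holds, with $C$ depending only on $K$ and $\|P\|$.
\begin{enumerate}[(a)]
\item $S$ is the graph of a map $h\colon PZ\to QZ$ with $h(0)=0$ and Lipschitz constant at most $C$. For each $y\in PZ$ there is exactly one slow solution $z_y$ with $Pz_y(0)=y$, and
\begin{equation}\label{eq:backward}
\e^{\lambda t}\|z_y(t)-z_{y'}(t)\|\leq\varrho_t(y-y')\qquad(t\leq0).
\end{equation}
\item For every solution $z$ on $[0,\infty)$ there is a slow solution $\bar z$ such that
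\[
\|z(t)-\bar z(t)\|\leq C\e^{-\lambda t}\dist(z(0),S)\qquad(t\geq0).
\]
\item If each $T(t)$ is $C^1$, then $h$ has a bounded linear G\^ateaux derivative $\DD h(y)$, which is strongly continuous in $y$. If in addition $\sup_{\|J\|\leq1}\varrho_t(J)\to0$ as $t\to-\infty$, then $h$ is $C^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first solve a boundary value problem of Shilnikov's type. We claim that $\Sigma_\tau(z):=Qz+PT(\tau)z$ is a bi-Lipschitz bijection of $Z$ for each $\tau\geq0$. The lower Lipschitz bound is \eqref{eq:dichotomy} with $t=t_1=0$ and $J_2=0$. For surjectivity, fix $q\in QZ$ and consider on $PZ$ the maps
\[
\Psi_\tau(y):=\e^{-\tau B_S}PT(\tau)(y+q)=y+\int_0^\tau\e^{-tB_S}g_S(T(t)(y+q))\dd t .
\]
For $\tau,\tau'$ in a bounded interval there is $C_1$ such that $\|y-y'\|\leq C_1\|\Psi_\tau(y)-\Psi_\tau(y')\|$ and $\Psi_\tau-\Psi_{\tau'}$ has Lipschitz constant at most $C_1|\tau-\tau'|$. If $\Psi_\tau$ is onto and $|\tau-\tau'|<C_1^{-2}$, then $\Psi_{\tau'}$ is onto by Banach's fixed point theorem. Since $\Psi_0$ is the identity, the claim follows.

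(a) Let $z^\tau$ be the solution on $[-\tau,0]$ with $Qz^\tau(-\tau)=0$ and $Pz^\tau(0)=y$. Comparison with the zero solution gives $\e^{\lambda t}\|z^\tau(t)\|\leq\varrho_t(y)$. For $\tau'>\tau$, a second use of \eqref{eq:dichotomy} gives
\[
\e^{\lambda t}\|z^{\tau'}(t)-z^\tau(t)\|\leq K\|Q\|\varrho_{-\tau}(y)\qquad(-\tau\leq t\leq0).
\]
Hence $z^\tau$ converges as $\tau\to\infty$ to a solution $z_y$ with $\e^{\lambda t}\|z_y(t)\|\leq\varrho_t(y)$. This solution is slow. For two slow solutions, we take $t_3=0$ and let $t_1\to-\infty$ in \eqref{eq:dichotomy}. This gives uniqueness and \eqref{eq:backward}. Put $h(y):=Qz_y(0)$.

(b) For $\tau\geq0$ let $\bar z^\tau$ be the slow solution with $P\bar z^\tau(\tau)=Pz(\tau)$, and let $J^\tau:=z(\tau)-\bar z^\tau(\tau)$. For $\tau'>\tau$ we compare $\bar z^{\tau'}$ with the function which equals $\bar z^\tau$ before time $\tau$ and $z$ afterwards. Take $t_3=\tau'$ and let $t_1\to-\infty$. Only the jump remains in \eqref{eq:dichotomy}, and therefore
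\[
\|\bar z^{\tau'}(0)-\bar z^\tau(0)\|\leq K\e^{\lambda\tau}\|J^\tau\|\qquad(0<\tau<\tau').
\]
The same comparison with $\tau=0$ gives
\[
\e^{\lambda t}\|z(t)-\bar z^{\tau'}(t)\|\leq\varrho_t(J^0)\qquad(0\leq t\leq\tau').
\]
At $t=\tau'$ this shows that $\e^{\lambda\tau'}\|J^{\tau'}\|\to0$. So $\bar z^\tau(0)$ converges in the closed set $S$. Let $\bar z$ be the slow solution through the limit. The assertion follows since $\|J^0\|=\|Qz(0)-h(Pz(0))\|\leq C\dist(z(0),S)$.

(c) The Fr\'echet derivative of a bi-Lipschitz bijection is bounded below and has dense range. So $\Sigma_\tau$ is a $C^1$-diffeomorphism, and $H_\tau:=QT(\tau)\circ\Sigma_\tau^{-1}$ is $C^1$. With $q_\tau(y):=Qz_y(-\tau)$ we have $h(y)=H_\tau(q_\tau(y)+y)$. By \eqref{eq:dichotomy}, $H_\tau$ has Lipschitz constant at most $C\e^{-\lambda\tau}$ in the directions of $QZ$. Together with \eqref{eq:backward} this gives
\[
\|h(y+e)-H_\tau(q_\tau(y)+y+e)\|\leq C\varrho_{-\tau}(e)\qquad(y,e\in PZ).
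\]
Writing $D_\tau(y):=\DD H_\tau(q_\tau(y)+y)|_{PZ}$, we obtain
\[
\limsup_{\eta\to0}\big\|\eta^{-1}(h(y+\eta e)-h(y))-D_\tau(y)e\big\|\leq C\varrho_{-\tau}(e).
\]
Thus $D_\tau(y)e$ converges as $\tau\to\infty$, uniformly in $y$, and the limit is the directional derivative. Each $D_\tau$ is norm continuous in $y$. Under the additional hypothesis the convergence holds in operator norm.
\end{proof}

\subsection{Systems with a Spectral Gap}
The next result uses the notation of \cite{HK}. In particular, $X_1=D(A)$ and $Y_1=D(B)$.

\begin{proposition}\label{prop:HK}
Let \eqref{eq:general} satisfy the assumptions of \cite[Sections 4.3 and 5.1]{HK} for given $\epsilon,\zeta$. Let $Z=X_1\times Y_1$, let $P$ be the projection onto $Y_S^\zeta\cap Y_1$, and let $\lambda=-\zeta^{-1}\omega_A-\frac12(N_S^\zeta+N_F^\zeta)$. Then \textup{(A1)} and \textup{(A2)} hold with $\varrho_t=K\e^{-\sigma|t|}\|\cdot\|$ for some $K,\sigma>0$, and $S$ is the manifold $S_{\epsilon,\zeta}$ of \cite{HK}.
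\end{proposition}
\begin{proof}
(A1) is among those assumptions. We apply variation of constants forward from $t_1$ to $Qw$ and backward from $t_3$ to $Pw$. For small $\sigma>0$, the function $\varphi(t)=\e^{\lambda t}\|w(t)\|\mathbf 1_{[t_1,t_3]}(t)$ satisfies
\[
\varphi(t)\leq C\sum_i\e^{-\sigma|t-t_i|}\e^{\lambda t_i}\|J_i\|+(\cK*\varphi)(t).
\]
Here, with $d=\frac12(N_S^\zeta-N_F^\zeta)$,
\[
\cK(t)=\begin{cases}L_fC_A\epsilon^{-\gamma_X}t^{\gamma_X-1}\e^{(\lambda+\omega_A/\epsilon)t}+L_gC_Bt^{\delta_Y-1}\e^{-dt}&(t>0),\\ \zeta^{\delta_Y-1}L_gM_B\e^{dt}&(t<0).\end{cases}
\]
The gap condition \cite[(5.1)]{HK} gives $\int\cK<1$. Hence $\int\e^{\sigma|t|}\cK(t)\dd t<1$ for small $\sigma$, and iteration proves (A2). Finally, a slow solution is a fixed point of the Lyapunov--Perron operator in \cite[Section 5.2]{HK}. So the two graphs agree.
\end{proof}

\section{Slow Manifolds on the Whole Space}\label{sec:main}

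\subsection{Assumptions and Main Result}
Let $X=H^s(\R^n;\R^m)$, $Y=H^s(\R^n;\R^l)$ and $Z=X\times Y$. We consider a reaction-diffusion system with a rest state at the origin and write its linear terms separately:
\begin{equation}\label{eq:RD}
\begin{aligned}
\epsilon\partial_tu&=Au+L_1v+f(u,v),&\qquad A&=D_1\Delta+A_0,\\
\partial_tv&=Bv+L_2u+g(u,v),&B&=D_2\Delta+B_0.
\end{aligned}
\end{equation}
Here $A_0,B_0,L_1,L_2$ are real matrices, and $D_1$ and $D_2=\diag(d_1,\dots,d_l)$ are positive diagonal matrices. The reaction terms are given by $N_0\in C^\infty(\R^{m+l};\R^{m+l})$ with $N_0(0)=0$ and $\DD N_0(0)=0$. As in the examples of \cite{HK}, they are cut off outside a bounded set. For $z=(u,v)$ we put
\[
(f,g)(z)=N(z):=\chi(z)\,N_0\circ z,\qquad\chi(z):=\chi_0\big(\|u\|^2/R_u^2+\|v\|^2/R_v^2\big),
\]
where $R_u,R_v>0$ and $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. An invariant manifold of \eqref{eq:RD} is locally invariant for the system without cutoff in the region $\chi=1$.

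We write $A(\rho)=A_0-\rho D_1$ and $B(\rho)=B_0-\rho D_2$ for the symbols at $\rho=|\xi|^2$, and we assume:
\begin{enumerate}
\item[(H1)] $\|\e^{tA}\|_{\mathcal B(X)}\leq M_A\e^{\omega_At}$ and $\|\DD_uf\|_{\mathcal B(X)}\leq L_f$, with $\omega_f:=\omega_A+M_AL_f<0$.
\item[(H2)] The numbers $d_1,\dots,d_l$ are distinct.
\item[(H3)] If $n\leq2$, then for each $\rho\geq0$ all eigenvalues of $B(\rho)-L_2A(\rho)^{-1}L_1$ have negative real part.
\end{enumerate}
Condition (H1) is the weak normal hyperbolicity of \cite{HK}, imposed only on $\DD_uf$. It implies $L_f\|A^{-1}\|<1$, so the critical manifold is the graph of a Lipschitz map $h^0\colon Y\to X$. Condition (H2) is empty for a scalar slow variable. Condition (H3) says that the origin is linearly stable for the slow subsystem.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and let $0<c_0<|\omega_f|$. There are $\zeta_0,C>0$ such that for all $0<\zeta\leq\zeta_0$ and $0<\epsilon\leq c_0\zeta$ there exist radii $k_i$ with $|d_ik_i^2-\zeta^{-1}|\leq C$ for which the following holds. Let
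\[
Y_S^\zeta:=\{v\in Y:\operatorname{supp}\hat v_i\subset\{|\xi|\leq k_i\}\text{ for }i=1,\dots,l\},
\]
with orthogonal projection $\pr$ and orthogonal complement $Y_F^\zeta$. Let $S_{\epsilon,\zeta}$ be the set of values of those solutions of \eqref{eq:RD} on $\R$ for which $\e^{t/\zeta}\|z(t)\|\to0$ as $t\to-\infty$.
\begin{enumerate}[(a)]
\item $S_{\epsilon,\zeta}$ is invariant, and it is the graph of a map $h^{\epsilon,\zeta}\colon Y_S^\zeta\to X\times Y_F^\zeta$ with Lipschitz constant at most $C$.
\item $h^{\epsilon,\zeta}$ is G\^ateaux differentiable, with strongly continuous derivative.
\item For every solution $z$ on $[0,\infty)$ there is a solution $\bar z$ in $S_{\epsilon,\zeta}$ with
\[
\|z(t)-\bar z(t)\|\leq C\e^{-t/\zeta}\dist(z(0),S_{\epsilon,\zeta})\qquad(t\geq0).
\]
\item If $(u,v)\in S_{\epsilon,\zeta}$ and $y=\pr v$, then
\[
\|u-h^0(v)\|_{H^{s+2}}\leq C\epsilon\|y\|_{H^{s+2}},\qquad\|v-y\|_{H^s}\leq C\zeta\|y\|_{H^s}.
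\]
\item Let $(u,v)$ be a solution in $S_{\epsilon,\zeta}$ and $y=\pr v$. Let $y^0$ solve the reduced slow subsystem
\[
\partial_ty^0=\pr\big[By^0+L_2h^0(y^0)+g(h^0(y^0),y^0)\big],\qquad y^0(0)=y(0).
\]
Then $\|y(t)-y^0(t)\|\leq C_T\,\zeta\|y(0)\|_{H^{s+1}}$ for $0\leq t\leq T$, with $C_T$ independent of $\epsilon$ and $\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\zeta=\epsilon/c_0$ gives a one-parameter family. It attracts at the rate $c_0/\epsilon$, and all errors in (d) and (e) are of order $\epsilon$, as in Fenichel's theorem.
\end{remark}

The rest of this section is the proof. We put $\lambda:=1/\zeta$ and take $\zeta_0$ small. Constants $C,\mu>0$ do not depend on $\epsilon$ or $\zeta$.

Let $R:=2\max\{R_u,R_v\}$, so that $N$ and $\DD N$ vanish for $\|z\|\geq R$. The space $H^s$ on a cube is a Banach algebra on which smooth maps act smoothly. So Taylor's formula gives
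\begin{equation}\label{eq:N0}
[N_0(z)]_j\leq C[z]_j^2,\qquad[\DD N_0(z)w]_j\leq C[z]_j[w]_j\qquad(\|z\|\leq R).
\end{equation}
Since also $|\DD\chi(z)w|\leq C\sum_j[z]_j[w]_j$, we have for all $z$
\begin{equation}\label{eq:N}
\|N(z)\|_{(1)}\leq C\min\{1,\|z\|^2\},\qquad\|\DD N(z)w\|_{(1)}\leq C\,\mathbf 1_{\{\|z\|\leq R\}}\sum_j[z]_j[w]_j .
\end{equation}
In particular, the mild solutions of \eqref{eq:RD} form a globally Lipschitz $C^1$-semiflow on $Z$.

\subsection{Decoupling the Linear Part}
The couplings $L_1,L_2$ are not localized in space, so we remove them exactly. We use Chang's transformation \cite{Ch} at each frequency. Write \eqref{eq:RD} as $\partial_tz=\cL z+\cJ N(z)$ with $\cJ=\diag(\epsilon^{-1},1)$.

\begin{lemma}\label{lem:Chang}
There are real Fourier multipliers $\Lambda_1,\Lambda_2$, with symbols bounded in $C_b^{n+4}$ uniformly in $\epsilon$, such that $u^\sharp=u-\Lambda_1v$ and $v^\sharp=v-\epsilon\Lambda_2u^\sharp$ satisfy
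\begin{equation}\label{eq:sharp}
\epsilon\partial_tu^\sharp=A_\epsilon u^\sharp+f^\sharp,\qquad\partial_tv^\sharp=B_\epsilon v^\sharp+g^\sharp,
\end{equation}
where
\[
A_\epsilon=A-\epsilon\Lambda_1L_2,\quad B_\epsilon=B+L_2\Lambda_1,\quad f^\sharp=f-\epsilon\Lambda_1g,\quad g^\sharp=g-\Lambda_2f^\sharp.
\]
Moreover, there is a multiplier $\Theta$ with a fixed real scalar symbol in $C_c^\infty$, and with $\Theta=0$ if $n\leq2$, such that the symbols of $(1-\Theta)\e^{t\cL}$ and $(1-\Theta)\e^{t\cL}\cJ$ have $C_b^{n+4}$-norms at most
\[
C\e^{-\mu t}\qquad\text{and}\qquad C(\epsilon^{-1}\e^{-\mu t/\epsilon}+\e^{-\mu t}),
\]
respectively.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the union of the complex discs $|\rho-\rho_0|<\delta_0(1+\rho_0)$, $\rho_0\geq0$, with $\delta_0$ small. By (H1) the eigenvalues of $A(\rho)$ have negative real part for $\rho\geq0$. Hence $|A(\rho)^{-1}|\leq C(1+|\rho|)^{-1}$ on $\mathcal U$. Substitution shows that \eqref{eq:sharp} holds if
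\[
\Lambda_1=-A^{-1}L_1+\epsilon A^{-1}\Lambda_1(B+L_2\Lambda_1),\qquad\Lambda_2=(L_2+\epsilon B_\epsilon\Lambda_2)A_\epsilon^{-1}.
\]
For small $\epsilon$ we solve these equations, one after the other, by contraction in a fixed ball of the space of holomorphic matrix functions with norm $\sup_{\mathcal U}(1+|\rho|)|\Lambda(\rho)|$. The solutions are real for real $\rho$, and $B_\epsilon=B-L_2A^{-1}L_1+\mathcal O(\epsilon)$.

For large $\rho\in\mathcal U$ the diffusion terms dominate, and $|\e^{tA_\epsilon(\rho)}|,|\e^{tB_\epsilon(\rho)}|\leq\e^{-t}$. On the remaining bounded part of $\mathcal U$, compactness gives $|\e^{tA_\epsilon(\rho)}|\leq C\e^{-\mu t}$ if $\delta_0$ and $\epsilon$ are small. For $n\leq2$ the same holds for $B_\epsilon$, by (H3). For $n\geq3$ we choose a radial symbol for $\Theta$ which equals $1$ on a large ball.

If $a$ is bounded and holomorphic on the disc around $\rho_0$, then $|a^{(\nu)}(\rho_0)|\leq C_\nu(1+\rho_0)^{-\nu}\sup|a|$. So the $\xi$-derivatives of $a(|\xi|^2)$ are bounded by $C\sup|a|$. The lemma follows by transforming \eqref{eq:sharp} back to $(u,v)$.
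\end{proof}

\subsection{The Green Function of the Slow Equation}
On $\mathcal U$ we have $B_\epsilon(\rho)=-\rho D_2+\mathcal O(1)$. By (H2), for large $|\rho|$ this matrix has simple holomorphic eigenvalues $b_i(\rho)$ with eigenprojections $\Pi_i(\rho)$. They are real for real $\rho$. Let $E_i$ be the coordinate projections of $\R^l$. Cauchy's estimates give a fixed $\rho_*$ such that, for $\rho\geq\rho_*$,
\begin{equation}\label{eq:branches}
\begin{gathered}
b_i=-d_i\rho+\mathcal O(1),\qquad |b_i'+d_i|\leq d_i/2,\qquad b_i''=\mathcal O(\rho^{-2}),\\
\Pi_i=E_i+\mathcal O(\rho^{-1}),\qquad\Pi_i'=\mathcal O(\rho^{-2}).
\end{gathered}
\end{equation}
Define $k_i>0$ by $b_i(k_i^2)=-\lambda$. Then $d_ik_i^2=\lambda+\mathcal O(1)$. Let $\Pi$ be the projection on $Y$ whose symbol at $r=|\xi|$ is the identity for $r^2<\rho_*$ and $\sum_{i:\,r\leq k_i}\Pi_i(r^2)$ otherwise. It commutes with $B_\epsilon$. The symbols of $\Pi$ and $\pr$ agree for $r\leq\min k_i$, so \eqref{eq:branches} gives
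\begin{equation}\label{eq:projections}
\|\Pi-\pr\|_{\mathcal B(Y)}\leq C\zeta .
\end{equation}
We put
\[
\cG(t):=\e^{t(\lambda+B_\epsilon)}(1-\Pi)\quad(t>0),\qquad\cG(t):=-\e^{t(\lambda+B_\epsilon)}\Pi\quad(t<0).
\]
Since there is no gap, the norm of $\cG(t)$ on $Y$ does not decay. The following estimates take the place of that decay.

\begin{proposition}\label{prop:Green}
Let $\kappa:=\zeta^{1/(n+1)}$, let $y\in Y$, and let $\Phi\in L^2F$ have compact support in time.
\begin{enumerate}[(i)]
\item $\|\cG(t)y\|\leq C\|y\|$, $\|\Theta\cG(t)y\|\leq C\e^{-\mu\lambda|t|}\|y\|$, and $\cG(t)y\to0$ as $|t|\to\infty$.
\item $\|\cG(t)\|_{F\to E}+\|\cG(t)\|^2_{F\to Y}\leq C\kappa/|t|$.
\item $\|\cG(\cdot)y\|_{L^2E}\leq C\kappa^{1/2}\|y\|$ and $\|\cG*\Phi\|_{L^\infty Y}\leq C\kappa^{1/2}\|\Phi\|_{L^2F}$.
\item $\|\langle(\cG*\Phi)(t)\rangle_t\|_{L^2(\R)}\leq C\kappa\|\Phi\|_{L^2F}$. For $n=1$ this holds for all $K_0$-skeletons, with $C=C(K_0)$.
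\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma_i(r):=-\lambda-b_i(r^2)$, so that $|\sigma_i(r)|\geq\mu|r^2-k_i^2|$. The symbol of $\cG(t)$ is $\sum_i\gamma(t,\sigma_i(r))\Pi_i(r^2)$ for almost every $r^2\geq\rho_*$, and it is bounded by $\e^{-\lambda|t|/2}$ for $r^2<\rho_*$. Hence it is bounded by $C\sum_i\e^{-\mu|t||r^2-k_i^2|}$. This gives (i), by dominated convergence.

Splitting the integral at $r^2=k_i^2/2$ shows that
\[
\int_0^\infty\e^{-\mu\tau|r^2-k_i^2|}\,r^{\frac{n-1}{n+1}}\dd r\leq C\kappa/\tau\qquad(\tau>0).
\]
So \eqref{eq:ST} gives (ii). It also shows that $\cG(t)^*\cG(t')$ and $\cG(t)\cG(t')^*$ have norm at most $C\kappa/(|t|+|t'|)$ from $L^{p'}$ to $L^p$. By Hilbert's inequality, the kernel $(|t|+|t'|)^{-1}$ is bounded on $L^2(\R)$. Expanding the squares of $\|\int\cG(t)\Phi(t)\dd t\|_{L^2}$ and $\|\int\cG(t)^*\Phi(t)\dd t\|_{L^2}$ therefore bounds both by $C\kappa^{1/2}\|\Phi\|_{L^2L^{p'}}$. Translation in time and duality give (iii).

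Let $c_i:=\sigma_i'(k_i)$, which is comparable to $\lambda^{1/2}$. We claim that the space-time symbol of $\cG$ satisfies, uniformly in $\tau$ and $r$,
\[
\big(\ii\tau-\lambda-B_\epsilon(r^2)\big)^{-1}=\sum_i\frac{\psi(r/k_i)\,\Pi_i(k_i^2)}{\ii\tau+c_i(r-k_i)}+\mathcal O(\zeta).
\]
For $r^2<\rho_*$ this is clear. Otherwise the left-hand side is $\sum_i\Pi_i(r^2)/(\ii\tau+\sigma_i(r))$. The $i$-th term is $\mathcal O(\zeta)$ unless $k_i/2\leq r\leq2k_i$. In that range both denominators have modulus at least $\mu k_i|r-k_i|$, and \eqref{eq:branches} gives
\[
|\sigma_i(r)-c_i(r-k_i)|\leq C|r-k_i|^2,\qquad|\Pi_i(r^2)-\psi(r/k_i)\Pi_i(k_i^2)|\leq C|r-k_i|/k_i .
\]
This proves the claim. Thus convolution with $\cG$ equals $\sum_i\Pi_i(k_i^2)G^{k_i,c_i}$ up to an operator of norm $\mathcal O(\zeta)$ on $L^2Y$. Now (iv) follows from Lemmas~\ref{lem:model} and~\ref{lem:model1}.
\end{proof}

\subsection{Localization of Solutions}
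In dimension one we have to know where a solution is large. If the rest state is stable, then after a bounded time a new peak can only appear close to an earlier one. The next lemma makes this precise.

\begin{lemma}\label{lem:tree}
Let $n=1$ and let $z$ be a solution on $[t_0,T]$ with $\|z(t_0)\|\leq2R$. There are a $C$-skeleton $\Gamma$ and a function $\beta\geq0$ with $\sum_j\int\beta(t,j)^2\dd t\leq C$ such that
\[
[z(t)]_j\leq\beta(t,j)+C\big(1+\dist((t,j),\Gamma)\big)^{-3}\qquad(t_0\leq t\leq T,\ j\in\Z).
\]
The constant $C$ does not depend on $z$, $t_0$ or $T$.
\end{lemma}
\begin{proof}
Extend $z$ to $[t_0,\infty)$. By Lemma~\ref{lem:Chang} and \eqref{eq:N} we have $\|z(t)\|\leq C$ there. Put $t_1=t_0+1$. On $[t_0,t_1)$ we take $\beta(t,j)=[z(t)]_j$, and we may assume $T\geq t_1$.

\emph{Step 1: Continuity in time.} The function $v$ solves a heat equation with forcing bounded in $Y$. So $\|v(t+\eta)-v(t)\|\leq C\eta^{1/2}$ for $t\geq t_0+\frac12$ and $0\leq\eta\leq1$. Apply variation of constants, (H1) and Gronwall's inequality to $u(\cdot+\eta)-u$, starting at $t_0+\frac12$. This gives
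\begin{equation}\label{eq:equi}
\|z(t+\eta)-z(t)\|\leq C\big(\eta^{1/2}+\e^{\omega_f/(2\epsilon)}\big)\qquad(t\geq t_1).
\end{equation}

\emph{Step 2: Decay away from the peaks.} For $t\in[t_1,T]$ let $\alpha(t,j)=[z(t)]_j$ and $\beta_0(t,j)=[\e^{(t-t_1)\cL}z(t_1)]_j$. Set both to zero for other $t$. Lemmas~\ref{lem:mult} and~\ref{lem:Chang} and \eqref{eq:N0} give $\alpha\leq\beta_0+\cK*\alpha^2$. Here the convolution is on $\R\times\Z$, and
\[
\cK(t,j)=C\,\mathbf 1_{\{t>0\}}(\epsilon^{-1}\e^{-\mu t/\epsilon}+\e^{-\mu t})(1+|j|)^{-5}.
\]
The norm $\|\cK\|_{\mathrm w}:=\sum_j\int|\cK(t,j)|(1+|(t,j)|)^3\dd t$ is submultiplicative, and it is bounded uniformly in $\epsilon$. Fix $\delta>0$, independent of $\epsilon$, with $\delta\|\cK\|_{\mathrm w}\leq\frac12$. Let $\Omega:=\{\alpha\geq\delta\}$. Then $\alpha^2\leq\delta\alpha+C\mathbf 1_\Omega$. Since $\alpha$ is bounded, iteration yields $\alpha\leq\beta+\cK'*\mathbf 1_\Omega$ with
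\[
\beta:=\sum_{\nu\geq0}(\delta\cK*)^\nu\beta_0,\qquad\cK':=C\sum_{\nu\geq0}(\delta\cK*)^\nu\cK .
\]
We have $\|\cK'\|_{\mathrm w}\leq C$ and $\|\beta(t,\cdot)\|_{\ell^2}\leq C(1+t-t_1)^{-3}$. As $\cK'$ vanishes for $t\leq0$, it follows that
\begin{equation}\label{eq:causal}
\alpha(t,j)\leq\beta(t,j)+C\big(1+\dist((t,j),\Omega\cap\{t'<t\})\big)^{-3}.
\end{equation}
This is the asserted inequality for $\Gamma:=\{(\lfloor t\rfloor,j):(t,j)\in\Omega\}$.

\emph{Step 3: $\Gamma$ is a skeleton.} Fix $\eta>0$ such that the right-hand side of \eqref{eq:equi} is at most $\delta/2$ for all small $\epsilon$. If $(t,j)\in\Omega$, then $\alpha(t',j)\geq\delta/2$ at the last time $t'\leq t$ of the grid $t_1+\eta\Z$. At each time this holds for at most $C\delta^{-2}$ indices $j$. So each row of $\Gamma$ has at most $C$ points.

Join the points of $\Gamma$ at distance at most $K_1$. For a given component, let $(t,j)$ be an earliest point of $\Omega$ such that $(\lfloor t\rfloor,j)$ lies in this component. It exists because $\Omega$ is compact and the intervals $[\nu,\nu+1)$ are closed on the left. All earlier points of $\Omega$ belong to other components, so their distance from $(t,j)$ is at least $K_1-1$. For a large fixed $K_1$, \eqref{eq:causal} forces $\beta(t,j)\geq\delta/2$, and hence $t\leq t_1+C$. Thus every component meets one of a bounded number of rows. So the number of components is bounded.
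\end{proof}

\begin{proposition}\label{prop:difference}
Let $z_0,z_1$ be solutions on a compact interval $I$. Put $z_\theta=(1-\theta)z_0+\theta z_1$ and $M_0(t):=\int_0^1\DD N(z_\theta(t))\dd\theta$. There are a function $\beta\geq0$ with $\|\beta\|_{L^2(I)}\leq1$ and, if $n=1$, a $C$-skeleton such that
\[
\|M_0(t)w\|_F\leq C\big(\beta(t)\|w\|+\|\Theta w\|+\langle w\rangle_t\big)\qquad(t\in I,\ w\in Z).
\]
The constant $C$ does not depend on $z_0$, $z_1$ or $I$.
\end{proposition}
\begin{proof}
Let first $n\geq2$. The function $z_\theta$ solves $\partial_tz_\theta=\cL z_\theta+\cJ\Phi_\theta$ with $\|\Phi_\theta(t)\|_{(1)}\leq C$. Let $t_\theta$ be the first time in $I$ at which $\|z_\theta\|\leq R$, with $t_\theta=\infty$ if there is none. Before $t_\theta$ we have $\DD N(z_\theta)=0$. Afterwards, variation of constants and Lemmas~\ref{lem:mult} and~\ref{lem:Chang} give
\[
z_\theta(t)=\Theta z_\theta(t)+z'+z'',\qquad\|z'\|_{(1)}\leq C,\qquad\|z''\|\leq C\e^{-\mu(t-t_\theta)}.
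\]
We may assume $\|z_\theta(t)\|\leq R$, and we use
\[
\DD N(z_\theta)w=(\DD\chi(z_\theta)w)\,N_0(z_\theta)+\chi(z_\theta)\,\DD N_0(z_\theta)w .
\]
The number $\DD\chi(z_\theta)w$ is a bounded multiple of a weighted inner product of $z_\theta$ and $w$, for which $\Theta$ is symmetric. So the $F$-norm of the first term is at most
\[
C\big(\|\Theta w\|+\|w\|_{(\infty)}+\e^{-\mu(t-t_\theta)}\|w\|\big).
\]
If $n=2$, then $\Theta=0$, and \eqref{eq:N0} gives the same bound for the second term. If $n\geq3$, then $\frac1{p'}-\frac1p=\frac2{n+1}\leq\frac12$. In this case \eqref{eq:N0} and H\"older's inequality bound the second term by $C\|z_\theta\|_{(2)}\|w\|_{(p)}$. Finally, $\int_0^1\mathbf 1_{\{t\geq t_\theta\}}\e^{-\mu(t-t_\theta)}\dd\theta$ is bounded in $L^2(\R)$ by Minkowski's inequality.

Now let $n=1$, and extend both solutions forward in time. Each reaches the ball $\|z\|\leq2R$, because the linear flow is stable. Let $t_*$ be the later of the two entrance times. For $t\geq t_*$ the assertion follows from \eqref{eq:N} and Lemma~\ref{lem:tree}, with the union of the two skeletons.

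Before $t_*$ one solution, say $z_1$, has norm larger than $2R$ and solves the linear equation. Hence $2R\leq C\e^{-\mu(t_*-t)}\|z_1(t)\|$. If the segment from $z_0(t)$ to $z_1(t)$ meets the ball $\|z\|\leq R$, then its length is at least $\|z_1(t)\|/2$. So the set of $\theta$ with $\|z_\theta(t)\|\leq R$ has measure at most $4R/\|z_1(t)\|$. By \eqref{eq:N}, $\|M_0(t)w\|_F\leq C\e^{-\mu(t_*-t)}\|w\|$ for $t<t_*$. We include this term in $\beta$.
\end{proof}

\subsection{Verification of the Weak Dichotomy}

\begin{proposition}\label{prop:verify}
The semiflow of \eqref{eq:sharp} satisfies \textup{(A1)} and \textup{(A2)} with $\lambda=1/\zeta$, $P(u^\sharp,v^\sharp)=(0,\Pi v^\sharp)$, and $K$ independent of $\epsilon$ and $\zeta$.
\end{proposition}
\begin{proof}
(A1) holds because $B_\epsilon$ is bounded on $\Pi Y$. We denote the components of $w\in Z$ by $w_X,w_Y$, and we put
\[
\mathbb G(t):=\diag\big(\mathbf 1_{\{t>0\}}\e^{t(\lambda+A_\epsilon/\epsilon)},\,\cG(t)\big),\qquad G\Phi:=\mathbb G*(\cJ\Phi).
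\]

\emph{Step 1: The linear problem.} In the situation of (A2), the difference of the nonlinearities in \eqref{eq:sharp} is $M(t)w(t)$. Here $M$ is the operator $M_0$ of Proposition~\ref{prop:difference}, formed on $[t_1,t_2)$ and on $[t_2,t_3]$ and composed on both sides with the multipliers of Lemma~\ref{lem:Chang}. We set $M=0$ outside $[t_1,t_3]$. For $W(t)=\e^{\lambda t}w(t)$, variation of constants gives
\begin{equation}\label{eq:W}
W=\sum_{i=1}^3\e^{\lambda t_i}\mathbb G(\cdot-t_i)J_i+G(MW)\qquad\text{on }(t_1,t_3)\setminus\{t_2\}.
\end{equation}
By (H1), \eqref{eq:N}, \eqref{eq:bracket} and Proposition~\ref{prop:difference}, there is a fixed $K_0$ such that
\begin{equation}\label{eq:M}
\begin{gathered}
\|M(t)\|_{Z\to F}\leq K_0,\qquad\|(M(t)(x,0))_X\|\leq(L_f+K_0\epsilon)\|x\|,\\
\|M(t)(0,y)\|_F\leq K_0\big(\beta(t)\|y\|+\|\Theta y\|+\langle y\rangle_t\big)
\end{gathered}
\end{equation}
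for all $x\in X$, $y\in Y$, with $\|\beta\|_{L^2}\leq1$ and, if $n=1$, a $K_0$-skeleton. Let $\mathcal M$ consist of all strongly measurable, compactly supported $M$ with these properties, and of their translates in time.

\emph{Step 2: Contraction.} By bounded perturbation, $\|\e^{tA_\epsilon}\|\leq M_A\e^{(\omega_A+C\epsilon)t}$. Since $\epsilon\lambda\leq c_0$, the map $\Phi_X\mapsto(G\Phi)_X$ has norm at most
\[
\Lambda:=M_A/(|\omega_A|-c_0-C\epsilon)
\]
on $L^2X$ and on $L^\infty X$. As $c_0<|\omega_f|$, we have $\Lambda(L_f+K_0\epsilon)\leq\theta$ for a fixed $\theta<1$. So \eqref{eq:M} and Proposition~\ref{prop:Green} give, for $M\in\mathcal M$,
\begin{align*}
\|(MG\Phi)_X\|_{L^2X}&\leq\theta\|\Phi_X\|_{L^2X}+C\kappa^{1/2}\|\Phi\|_{L^2F},\\
\|MG\Phi\|_{L^2F}&\leq C_1\|\Phi_X\|_{L^2X}+C\kappa^{1/2}\|\Phi\|_{L^2F}.
\end{align*}
For small $\zeta$, the operator $MG$ thus has norm at most $\frac{1+\theta}2$ with respect to the equivalent norm $\|\Phi_X\|_{L^2X}+\frac{1-\theta}{2C_1}\|\Phi\|_{L^2F}$. For $J\in Z$ define
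\[
\Phi_{M,J}:=\sum_{\nu\geq0}(MG)^\nu M\mathbb GJ,\qquad W_{M,J}:=\mathbb GJ+G\Phi_{M,J},
\]
and
\[
\varrho_t(J):=\sup\big\{\|W_{M,J}(t')\|:M\in\mathcal M,\ |t'|\geq|t|/2,\ t'\neq0\big\}.
\]
Solving \eqref{eq:W} for $MW$ shows that $W(t)=\sum_i\e^{\lambda t_i}W_{M(\cdot+t_i),J_i}(t-t_i)$. This gives \eqref{eq:dichotomy} for $t\neq t_1,t_2,t_3$, and at these three times by one-sided continuity. It remains to prove the two properties of $\varrho_t$.

\emph{Step 3: The uniform bound.} By \eqref{eq:M} and Proposition~\ref{prop:Green}~(i),~(iii) we have $\|M\mathbb GJ\|_{L^2F}\leq C\|J\|$. Hence $\|\Phi_{M,J}\|_{L^2F}\leq C\|J\|$. Write $V=W_{M,J}$. Then $\|V_Y\|_{L^\infty Y}\leq C\|J\|$ by (i) and (iii). The component $V_X$ is bounded by the Cauchy--Schwarz inequality, and $\Phi_{M,J}=MV$. Therefore
\[
\|V_X\|_{L^\infty X}\leq M_A\|J\|+\theta\|V_X\|_{L^\infty X}+C\|V_Y\|_{L^\infty Y}.
\]
So $\varrho_t\leq K\|\cdot\|$ with $K$ independent of $\epsilon$ and $\zeta$.

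\emph{Step 4: Strong decay.} Here $\epsilon$, $\zeta$ and $J$ are fixed, and constants may depend on them. Call a bounded family in $L^2F$ \emph{tight} if $\|\mathbf 1_{\{|t|>r\}}\Phi\|_{L^2F}\to0$ as $r\to\infty$, uniformly in the family. With $\|w\|_*:=\|w_X\|+\|\Theta w_Y\|+\|w_Y\|_E$, we obtain from \eqref{eq:M} and \eqref{eq:bracket}, for any function $V$,
\begin{equation}\label{eq:tail}
\|\mathbf 1_{\{|t|>r\}}MV\|_{L^2F}\leq C\sup_{|t|>r}\|V(t)\|+C\Big(\int_{|t|>r}\|V(t)\|_*^2\dd t\Big)^{1/2}.
\end{equation}
By Proposition~\ref{prop:Green}~(i),~(iii), the family $\{M\mathbb GJ:M\in\mathcal M\}$ is therefore tight. If $\Phi$ is supported in $[-r,r]$, then (i) and (ii) give, for $|t|\geq2r$,
\begin{equation}\label{eq:far}
|t|^{1/2}\|G\Phi(t)\|+|t|\,\|G\Phi(t)\|_*\leq C_r\|\Phi\|_{L^2F}.
\end{equation}
Split each member of a tight family into its part in $[-r,r]$ and a uniformly small remainder. By \eqref{eq:tail}, \eqref{eq:far} and Step 2, the images of the family under all $MG$, $M\in\mathcal M$, again form a tight family. The Neumann series converges uniformly, so $\{\Phi_{M,J}:M\in\mathcal M\}$ is tight. The same splitting, \eqref{eq:far} and the boundedness of $G\colon L^2F\to L^\infty Z$ now show that $G\Phi_{M,J}(t)\to0$ as $|t|\to\infty$, uniformly in $M$. Since $\mathbb G(t)J\to0$, we conclude that $\varrho_t(J)\to0$.
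\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The change of variables in Lemma~\ref{lem:Chang} and its inverse are uniformly bounded. By Theorem~\ref{thm:abstract} and Proposition~\ref{prop:verify}, the set $S_{\epsilon,\zeta}$ is invariant and satisfies (c). It has a uniformly Lipschitz parametrization by $y^\sharp=\Pi v^\sharp\in\Pi Y$, with a strongly continuous G\^ateaux derivative.

(a), (b) We change the parameter. On $S_{\epsilon,\zeta}$ we have
\[
\pr v=\Xi(y^\sharp):=\pr y^\sharp+\pr(1-\Pi)v^\sharp+\epsilon\pr\Lambda_2u^\sharp .
\]
By \eqref{eq:projections}, $\pr\colon\Pi Y\to Y_S^\zeta$ is an isomorphism with uniformly bounded inverse, and the other two terms have Lipschitz constant $\mathcal O(\zeta)$. So $\Xi$ is a uniformly bi-Lipschitz bijection, which proves (a). For the same reason the operators $\DD\Xi(y^\sharp)$ have uniformly bounded inverses, and these are then strongly continuous. With $e'=\DD\Xi(y^\sharp)^{-1}e$ we have
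\[
\|\Xi^{-1}(\Xi(y^\sharp)+\eta e)-y^\sharp-\eta e'\|\leq C\|\Xi(y^\sharp)+\eta e-\Xi(y^\sharp+\eta e')\|=o(\eta).
\]
So $\Xi^{-1}$ is G\^ateaux differentiable. The chain rule holds for Lipschitz G\^ateaux differentiable maps, and (b) follows.

(d) Let $z$ be the slow solution with $z(0)=(u,v)$. The function $y(t)=\pr v(t)$ solves the ordinary differential equation
\begin{equation}\label{eq:reduced}
\partial_ty=D_2\Delta y+\pr\big[B_0v+L_2u+g(u,v)\big]
\end{equation}
in $Y_S^\zeta$. By (a) and (b), $z$ is differentiable in $Z$, and $\|\partial_tu(0)\|\leq C\|\partial_ty(0)\|\leq C\|y\|_{H^{s+2}}$. A differentiable mild solution is classical. Hence, at $t=0$,
\[
A(u-h^0(v))=\epsilon\partial_tu-f(u,v)+f(h^0(v),v).
\]
Since $L_f\|A^{-1}\|<1$, this gives $\|A(u-h^0(v))\|\leq C\epsilon\|y\|_{H^{s+2}}$, which is the first estimate.

By \eqref{eq:backward} we have $\|z(t)\|\leq C\e^{-\lambda t}\|y\|$ for $t\leq0$. Variation of constants from $-\infty$ and \eqref{eq:N} yield
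\[
\|(1-\Pi)v^\sharp\|\leq C\int_{-\infty}^0\e^{\lambda t}\min\{1,\e^{-2\lambda t}\|y\|^2\}\dd t\leq C\zeta\|y\| .
\]
The second estimate now follows from \eqref{eq:projections} and
\[
v-y=(1-\Pi)v^\sharp+(\Pi-\pr)v^\sharp+\epsilon(1-\pr)\Lambda_2u^\sharp.
\]

(e) The bracket in \eqref{eq:reduced} has norm at most $C\|y\|$. So the energy estimate in $H^{s+1}$ gives $\int_0^T\|y\|_{H^{s+2}}^2\dd t\leq C_T\|y(0)\|^2_{H^{s+1}}$. By (d), replacing $(u,v)$ by $(h^0(y),y)$ changes the bracket by at most $C\zeta\|y\|_{H^{s+2}}$. Gronwall's inequality completes the proof.
\end{proof}

\section{Three Examples}\label{sec:examples}

\subsection{The Doubly-Diffusive FitzHugh--Nagumo Equation}
For $a,b>0$ consider
\[
\epsilon\partial_tu=\Delta u+u(1-u)(u-a)-v,\qquad\partial_tv=\Delta v+u-bv .
\]
Slow manifolds for this system were obtained in \cite{HK} on the circle only. Here $A=\Delta-a$, and $L_f\leq CR_u$ for $R_u\leq1$. So (H1) holds for small $R_u$ and arbitrary $R_v$. As in \cite{HK}, the restriction on $u$ selects the attracting branch. The number in (H3) is $-\rho-b-(\rho+a)^{-1}<0$. Thus Theorem~\ref{thm:main} applies on $\R^n$ for every $n\geq1$.

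\subsection{An Activator with a Fast Inhibitor}
For $a,b>0$ consider
\[
\epsilon\partial_tu=\Delta u-u+v,\qquad\partial_tv=\Delta v+v(1-v)(v-a)-bu .
\]
Now $f=0$, and the number in (H3) is $-\rho-a-b(1+\rho)^{-1}<0$. So the theorem applies in every dimension and on arbitrarily large balls. Every solution which stays in such a ball for all real times lies on $S_{\epsilon,\zeta}$. This includes all travelling pulses and localized spots in the ball. They are described exactly by the band-limited equation \eqref{eq:reduced}.

\subsection{A Marginally Stable Rest State}
The system
\begin{equation}\label{eq:counter}
\epsilon\partial_tu=\Delta u-u,\qquad\partial_tv_1=2\Delta v_1,\qquad\partial_tv_2=\Delta v_2+\chi(z)\,v_1v_2
\end{equation}
satisfies (H1) and (H2), so Theorem~\ref{thm:main} applies for $n\geq3$. The eigenvalue condition in (H3) fails only at $\rho=0$.

\begin{proposition}\label{prop:counter}
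Let $n\in\{1,2\}$ and $\epsilon,\zeta>0$. There are no radii $k_1,k_2$ and no constant $C$ for which assertions \textup{(a)} and \textup{(c)} of Theorem~\ref{thm:main} both hold for \eqref{eq:counter}.
\end{proposition}
\begin{proof}
Suppose that they hold, and let $\lambda=1/\zeta=k^2$. On $S_{\epsilon,\zeta}$ the part of $v_2$ with frequencies $|\xi|>k$ has norm at most $\zeta\sup\|g\|$, by variation of constants. So (a) forces $k_2\leq k$. Constants may now depend on $\zeta$. We treat $n=2$; for $n=1$ omit the factors which depend on $x_2$.

Choose real functions $\psi_0,\psi_1\in C_c^\infty(\R)$ with $\psi_1\neq0$ and $\psi_0=1$ on the support of $\psi_1$. For large $L$ and $\tau$ put $T=\tau L$, $x'=x_1/L$, $x''=x_2/L^{3/4}$ and
\[
V^0:=\frac{4k\,\psi_0(x'')}{L(1+x'^2)},\qquad U(t):=\frac{x'-\ii}{x'+\ii}\cdot\frac{\psi_1(x'')}{x'-\ii-2\ii k(T-t)/L}\qquad(0\leq t\leq T).
\]
Differentiation shows that $\partial_tU=2\ii k\,\partial_{x_1}U+V^0U$. Let $H:=\Delta+\lambda+V^0$. Then $W^0:=\e^{\ii kx_1}U$ satisfies $(\partial_t-H)W^0=-\e^{\ii kx_1}\Delta U$. We multiply $U$ by a constant so that $\|W^0(T)\|=1$. The $L^2$-norm of $U(t)$ is proportional to $(1+2k(T-t)/L)^{-1/2}$, and each derivative gains a factor $L^{-3/4}$. Hence
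\[
\|W^0(t)\|\leq C,\qquad\|W^0(0)\|\leq C\tau^{-1/2},\qquad\|(\partial_t-H)W^0(t)\|\leq CL^{-3/2}.
\]
The Fourier transform of $(x'+\ii)^{-1}$ is supported in $[0,\infty)$. So that of $W^0(T)$ is supported in $\xi_1\geq k$.

Let $V(t):=\e^{2t\Delta}\mathbf 1_{\{4|D|^2\leq\lambda\}}V^0$. Then $(0,V,0)$ is a solution in $S_{\epsilon,\zeta}$, and $\|V(t)\|\leq CL^{-1/8}$ for $t\geq0$. Multiplication by $V(t)-V^0$ has norm on $H^s$ at most
\[
C(1+t)\int(1+|\xi|)^s|\xi|^2|\hat V^0(\xi)|\dd\xi\leq C(1+t)L^{-5/2}.
\]
The operator $H$ is self-adjoint on $L^2$, so by the spectral theorem $\partial_t-H$ has a Green function of norm at most $1$. This Green function is also bounded on $H^s$, uniformly for large $L$. Indeed, $V^0\to0$ in $C_b^\infty$, so $\|(1+\lambda-H)^{s/2}\cdot\|_{L^2}$ is uniformly equivalent to $\|\cdot\|$. On $[0,T]$, both the residual of $W^0$ and the perturbation $V-V^0$ have size $C_\tau L^{-1/2}$ in $L^1$ in time. A Neumann series therefore gives an exact solution of
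\[
\partial_tW=(\Delta+\lambda+V(t))W\qquad\text{with}\qquad\sup_{[0,T]}\|W-W^0\|\leq C_\tau L^{-1/2}.
\]
For large $L$, either the real or the imaginary part $w$ of $W$ satisfies $\|w(T)\|\geq\frac12$. For small $\eta>0$ the function $z=(0,V,\eta\e^{-\lambda t}w)$ stays in the region $\chi=1$, so it solves \eqref{eq:counter} on $[0,T]$.

By (c), $\dist(z(T),S_{\epsilon,\zeta})\leq C\eta\e^{-\lambda T}\|w(0)\|$. By (a), $S_{\epsilon,\zeta}$ is a Lipschitz graph through $(0,V(T),0)$. Therefore
\[
\tfrac12\leq\|w(T)\|\leq C\big(\|\mathbf 1_{\{|D|\leq k\}}w(T)\|+\|w(0)\|\big)\leq C\tau^{-1/2}+C_\tau L^{-1/2}.
\]
Choosing first $\tau$ and then $L$ large gives a contradiction.
\end{proof}

\begin{remark}
Assumption (H2) cannot simply be deleted either. Replace the slow equations in \eqref{eq:counter} by $\partial_tv_1=\Delta v_1-v_1+v_2$ and $\partial_tv_2=\Delta v_2-v_2$. On the frequencies $|\xi|^2>\zeta^{-1}-1$ the semigroup has norm at least $t\e^{-t/\zeta}$, so (c) fails.
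\end{remark}

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:main} replaces the spectral gap by spatial localization. It does not cover fronts, which do not lie in $H^s(\R^n)$, or bounded domains without large gaps. It would be interesting to know whether (A2) can be verified on cylinders and exterior domains, and whether a weaker form of the theorem survives in dimensions one and two without (H3). A further question is whether (H1) can be replaced by a spectral condition on $A+\DD_uf$ along the critical manifold.

\end{document}
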